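\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\seq}{\vdash}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\DNF}{\mathit{DNF}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\Tile}{\mathit{Tile}}
\newcommand{\Ok}{\mathit{Ok}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}

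\begin{document}

\begin{frontmatter}

\title{Canonical solutions and undecidability in $\Pi_2$-cut-introduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a cut-free proof and a schematic $\Pi_2$-grammar for its Herbrand instances, the method of Leitsch and Lettmann constructs a $\Pi_2$-cut whenever a balanced solution exists. They asked whether the method can be made complete and whether solvability is decidable. We answer both questions negatively: solvability is $\Sigma^0_1$-complete, even for a fixed grammar. We also characterize solvability without any assumption of balance and give a canonical cut formula. This yields a complete algorithm if the $\exists$-multiplicity is one, if the $\forall$-multiplicity is at most three, or if all function symbols are at most unary. Raising any one of these three bounds by one makes the problem undecidable.
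\end{abstract}

\begin{keyword}
Proof Theory \sep Cut-Introduction \sep Proof Grammar \sep Lemma Generation \sep Undecidability
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec.intro}

Lemmas make proofs short and readable. In sequent calculus they appear as cuts, and Gentzen's theorem shows that they can always be removed. The proofs found by automated provers usually contain no lemmas with alternating quantifiers. Cut-introduction tries to supply such lemmas afterwards. It first describes the Herbrand instances of a cut-free proof by a grammar, which fixes the quantifier inferences of the intended proof with cut. It then searches for a cut formula that fits these inferences.

\smallskip

For $\Pi_1$-cuts the second step always succeeds, since Hetzl, Leitsch, Reis and Weller~\cite{HLRW} showed that every grammar has a canonical solution. Grammars for $\Pi_2$-cuts were introduced by Afshari, Hetzl and Leigh~\cite{AHL}. The work closest to ours is that of Leitsch and Lettmann~\cite{LL}; see also the thesis~\cite{Lettmann}. They showed that a schematic $\Pi_2$-grammar need not have a solution. Their main theorem produces a proof with a $\Pi_2$-cut whenever a cut formula can be assembled from a given finite \emph{starting set}, and they construct a suitable starting set whenever a \emph{balanced} solution exists. They left open whether starting sets can be constructed for all solvable problems and whether solvability is decidable. To our knowledge, neither question has been answered since.

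\smallskip

The search for a cut formula is a special formula equation in the sense of Hetzl and Zivota~\cite{HZ}. Eberhard, Hetzl and Weller~\cite{EHW} proved that quantifier-free solvability of universal formula equations is undecidable in logic with equality. In our setting there is no equality, and the unknown occurs only in one implication of a prescribed shape. There is also a connection to modal unification and to local computation. Unification with constants is decidable for the temporal logic of a single next operator~\cite{vG}. Pawlowski~\cite{Paw} recently proved unification in the modal logic $\mathbf K$ undecidable, using a definable symmetry-breaking argument. The recent preprint~\cite{LCL} proves that constant-time solvability of locally checkable problems on trees is undecidable, and likewise the existence of continuous equivariant sections for subshifts of finite type over the free group of rank two. Our Section~\ref{sec.tilings} proves a statement of this kind over a free monoid, with a fixed number of occurrences of the unknown, and uses none of these results. It does borrow two older ideas from distributed computing: the link between locality and halting due to Naor and Stockmeyer~\cite{NS}, and the colour reduction of Cole and Vishkin~\cite{CV}, in the set-system form of~\cite{NS}.

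\smallskip

In this paper we settle the two questions of~\cite{LL}. Write $m$ and $p$ for the numbers of terms with which the grammar instantiates the universal and the existential quantifier of the cut formula $\forall x\exists y.A$. We prove the following.
\begin{enumerate}
\item A problem is solvable if and only if it has an \emph{admissible selector}, a quantifier-free rule for choosing one of the $p$ witnesses. Every admissible selector gives an explicit cut formula (Theorem~\ref{thm.canonical}).
\item If $p=1$ or the grammar is \emph{flat}, then a complete starting set can be computed, so a cut is found whenever there is any solution, balanced or not (Theorem~\ref{thm.complete}). All grammars with $m\le3$ and all grammars over function symbols of arity at most one are flat.
\item Solvability is $\Sigma^0_1$-complete for a fixed grammar with $p=2$, and also for a fixed grammar with $m=4$. One binary function symbol suffices (Theorem~\ref{thm.undec}). Hence no computable construction of starting sets is complete.
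\end{enumerate}

\smallskip

Sections~\ref{sec.notation} to~\ref{sec.infra} contain the notation, an example, and the definitions we need from~\cite{LL}. The three results are proved in Sections~\ref{sec.canonical}, \ref{sec.complete} and~\ref{sec.undec}. We treat cut formulas with one quantifier of each kind. The negative results apply a fortiori to blocks of quantifiers; we do not claim the positive results for blocks.

\section{Preliminaries and Notation}\label{sec.notation}

We work in first-order logic without equality, with the truth constants $\top$ and $\bot$. Formulas are quantifier-free unless quantifiers are displayed. An \emph{expression} is a term or an atom. We write $V(e)$ for the set of variables of an expression or formula $e$, and $\N_n$ for $\{1,\ldots,n\}$. The variables $x,y$ are designated: $e(u)$ denotes $e[x\backslash u]$, and $e(u,u')$ denotes $e[x\backslash u,y\backslash u']$. Words of unary function symbols act on terms, so $fhu$ is $f(h(u))$.

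A \emph{valuation} $v$ assigns $0$ or $1$ to every atom, ground or not. A formula or sequent is a \emph{tautology} if every valuation satisfies it. A tautology is true in every structure under every assignment, and it remains a tautology when its atoms are uniformly replaced by formulas.

\begin{lemma}\label{lem.terms}
Let $u,u'$ be non-ground terms and $e,e'$ expressions with variables in $\{x\}$.
\begin{enumerate}
\item[(a)] If $e(u)=e'(u)$, then $e=e'$.
\item[(b)] If $x$ occurs in $e$ and $e(u)=e'(u')$, then $u'=d(u)$ or $u=d(u')$ for some term $d$ with $V(d)=\{x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If one of $e,e'$ is $x$, the other cannot be ground and, by size, cannot contain $x$ properly. Otherwise they have the same head symbol, and we use induction.

(b) Fix an occurrence of a variable in $e(u)$. It lies in a copy of $u$ inserted into $e$ at a position $\pi$, and in a copy of $u'$ inserted into $e'$ at a position $\pi'$. One of these positions is a prefix of the other. If $\pi'$ is a prefix of $\pi$, then $u'=d(u)$ for the subterm $d$ of $e$ at $\pi'$. The other case is symmetric.
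\end{proof}

\section{A Motivating Example}\label{sec.example}

Suppose we want to prove $\forall x.P(ffx)\seq\exists y.P(y)$ with a lemma $\forall x\exists y.A$. The lemma is to be established with the witness $fx$. It is then applied to $c$, giving $\beta_1$, and to $\beta_1$, giving $\beta_2$. So we need tautologies
\begin{align*}
P(ff\alpha)&\seq A(\alpha,f\alpha),\ P(\beta_2),\\
P(ff\alpha),\ A(c,\beta_1),\ A(\beta_1,\beta_2)&\seq P(\beta_2).
\end{align*}
The starting sets of~\cite{LL} are built from literals that match literals of the instantiated end-sequent. Here they contain only conjunctions of the atoms $P(ffx)$, $P(fy)$ and $P(y)$. No disjunction of such conjunctions works. Indeed, if only $P(ff\alpha)$ is true, the first sequent requires a disjunct without $P(y)$. This disjunct makes the second sequent false when only $P(\beta_2)$ is false. Nevertheless,
\[A:=P(fy)\land\bigl(P(fx)\to P(y)\bigr)\]
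turns both sequents into tautologies. The atom $P(fx)$ serves only to pass information from one instance of the lemma to the next. A complete method has to account for such atoms.

\section{Proof-Theoretic Infrastructure}\label{sec.infra}

The notions in this section are those of~\cite{LL}. Fix a closed end-sequent $S\colon\forall\vec x.F\seq\exists\vec y.G$, and auxiliary symbols $h_F,h_G$ whose arities are the lengths of $\vec x,\vec y$.

\begin{definition}[Schematic $\Pi_2$-grammar]
A \emph{schematic $\Pi_2$-grammar} $\Gcal$ has the start symbol $\tau$, further non-terminals $\alpha,\beta_1,\ldots,\beta_m$, and the productions
\begin{align*}
\tau&\to h_F(\vec u)\quad(\vec u\in U_1), & \alpha&\to r_1\mid\ldots\mid r_m,\\
\tau&\to h_G(\vec u)\quad(\vec u\in U_2), & \beta_j&\to t_1(r_j)\mid\ldots\mid t_p(r_j)\quad(j\in\N_m).
\end{align*}
Here $U_1,U_2$ are finite sets of tuples of terms with $V(U_1)\subseteq\{\alpha\}$ and $V(U_2)\subseteq\{\beta_1,\ldots,\beta_m\}$. Moreover $V(r_j)\subseteq\{\beta_1,\ldots,\beta_{j-1}\}$ and $V(t_i)\subseteq\{x\}$. The numbers $m,p\ge1$ are the \emph{$\forall$-multiplicity} and the \emph{$\exists$-multiplicity}. The language $L(\Gcal)$ consists of the ground terms that can be derived using at most one production for each non-terminal. We say that $\Gcal$ \emph{covers} $S$ if
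\[\{F[\vec x\backslash\vec u]\mid h_F(\vec u)\in L(\Gcal)\}\seq\{G[\vec y\backslash\vec u]\mid h_G(\vec u)\in L(\Gcal)\}\]
is a tautology.
\end{definition}

Let $\FF$ be the formula with variables in $\{x\}$ such that $\FF(\alpha)=\bigwedge_{\vec u\in U_1}F[\vec x\backslash\vec u]$, and let $\GG:=\bigvee_{\vec u\in U_2}G[\vec y\backslash\vec u]$.

\begin{definition}[Schematic extended Herbrand sequent]
If $\Gcal$ covers $S$, the corresponding \emph{schematic extended Herbrand sequent} (SEHS) is
\[S(X)\colon\quad\FF(\alpha),\ \bigvee_{i=1}^pX(\alpha,t_i(\alpha))\to\bigwedge_{j=1}^mX(r_j,\beta_j)\seq\GG.\]
A \emph{solution} is a formula $A$ with $V(A)\subseteq\{x,y\}$ such that $S(A)$ is a tautology. Equivalently, both of the following are tautologies:
\begin{align}
\FF(\alpha)&\seq A(\alpha,t_1(\alpha)),\ldots,A(\alpha,t_p(\alpha)),\GG,\label{eq.alpha}\\
\FF(\alpha),A(r_1,\beta_1),\ldots,A(r_m,\beta_m)&\seq\GG.\label{eq.beta}
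\end{align}
\end{definition}

A solution may contain symbols that do not occur in $S(X)$.

\begin{definition}[Starting set]
A \emph{starting set} $\Acal$ is a finite set of finite sets of literals with variables in $\{x,y\}$. For $\Ccal\subseteq\Acal$ put $\DNF(\Ccal):=\bigvee_{C\in\Ccal}\bigwedge C$, and let
\[\Sol(\Acal):=\{\Ccal\subseteq\Acal\mid\DNF(\Ccal)\text{ is a solution of }S(X)\}.\]
We call $\Acal$ \emph{complete} for $S(X)$ if the solvability of $S(X)$ implies $\Sol(\Acal)\ne\emptyset$.
\end{definition}

The set $\Sol(\Acal)$ is computable. In~\cite{LL} it is introduced through conditions on literals; our description is the content of the soundness and partial completeness theorems there.

\begin{theorem}[Leitsch and Lettmann~\cite{LL}]\label{thm.LL}
If $\Ccal\in\Sol(\Acal)$, then $S$ has a proof with a single cut, and its cut formula is $\forall x\exists y.\DNF(\Ccal)$.
\end{theorem}

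A solution $A$ in disjunctive normal form is \emph{balanced} if, in a fully expanded propositional derivation of $S(A)$, no axiom has both of its active atoms coming from instances of $A$. The completeness result of~\cite{LL} assumes that such a solution exists. We make no use of this notion.

\section{Canonical Solutions}\label{sec.canonical}

With equality available, the natural cut formula would say that $\FF(x)$ holds and that $y$ equals a suitably chosen $t_i(x)$. Without equality, $A$ can only say that certain atoms in $x$ and $y$ do not distinguish $y$ from $t_i(x)$. The instance $A(r_j,\beta_j)$ then lets us replace $\beta_j$ only in atoms that are built from $r_j$ and $\beta_j$. The next definition describes these replacements. Throughout, $\iota=(i_1,\ldots,i_m)$ ranges over $\N_p^m$.

\begin{definition}[Normal form]
An expression $e$ with variables in $\{\beta_1,\ldots,\beta_m\}$ is \emph{reducible} if $e=e'(r_j,\beta_j)$ for some $j$ and some expression $e'$ with $y\in V(e')\subseteq\{x,y\}$. We call $e'$ a \emph{pattern} of $e$. The \emph{$\iota$-reduct} of $e$ is
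\[e'(r_j,t_{i_j}(r_j))=e[\beta_j\backslash t_{i_j}(r_j)].\]
Since $j$ is the highest index of a variable in $e$, the reduct is unique, and all its variables have smaller indices. After at most $m$ steps we therefore reach an irreducible expression, the \emph{normal form} $e^\iota$. For a formula $D$ we obtain $D^\iota$ by normalizing each atom.
\end{definition}

\begin{example}\label{ex.nf}
In Section~\ref{sec.example} the atom $P(\beta_2)$ reduces to $P(f\beta_1)$ and then to $P(ffc)$. Normal forms need not be ground. If $r_2$ is ground, then $g(\beta_1,\beta_2)$ is irreducible, because no expression $e'(r_2,\beta_2)$ contains $\beta_1$.
\end{example}

\begin{lemma}\label{lem.nf}
\begin{enumerate}
\item[(a)] If $e$ is an expression or formula with $V(e)\subseteq\{x\}$ and $u$ is a term with variables in $\{\beta_1,\ldots,\beta_m\}$, then $e(u)^\iota=e(u^\iota)$.
\item[(b)] If $V(A)\subseteq\{x,y\}$, then $A(r_j,\beta_j)^\iota=A(r_j^\iota,t_{i_j}(r_j^\iota))$.
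\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $e$ is an expression containing $x$. If $u$ has the pattern $d$ and the reduct $u'$, then $e(u)$ has the pattern $e(d)$ and the reduct $e(u')$. Conversely, let $e(u)=e'(r_j,\beta_j)$ for a pattern $e'$. Then $u$ contains $\beta_j$, so no occurrence of $u$ lies inside an inserted copy of $r_j$. Hence $u=d(r_j,\beta_j)$ for a subterm $d$ of $e'$ containing $y$, and $u$ is reducible. Thus the reductions of $u$ and $e(u)$ proceed in parallel and stop together.

(b) For an atom $e$ of $A$, the atom $e(r_j,\beta_j)$ either equals $e(r_j,t_{i_j}(r_j))$ or reduces to it in one step. Now apply (a) to $e(x,t_{i_j})$ and $r_j$.
\end{proof}

\begin{definition}[Selector]
A \emph{selector} is a tuple $B=(B_1,\ldots,B_p)$ of formulas with variables in $\{x\}$ such that every valuation satisfies exactly one of them. For a valuation $v$ and a term $u$, let $B^v(u)$ be the unique $i$ with $v\models B_i(u)$. The selector is \emph{admissible} for $S(X)$ if, for every $\iota$,
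\begin{equation}\label{eq.adm}
\FF(r_1^\iota),\ldots,\FF(r_m^\iota),\ B_{i_1}(r_1^\iota),\ldots,B_{i_m}(r_m^\iota)\seq\GG^\iota
\end{equation}
is a tautology.
\end{definition}

\begin{definition}[Canonical formula]
Let $B$ be a selector. Consider the $\iota$-reduction sequences of the atoms of $\GG$, $\FF(r_j)$ and $B_i(r_j)$, for all $\iota,i,j$. Let $\Lambda_B$ contain one pattern for each reducible atom in these finitely many sequences. The \emph{canonical formula} of $B$ is
\[A_B:=\FF(x)\land\bigvee_{i=1}^p\Bigl(B_i(x)\land\bigwedge_{e\in\Lambda_B}\bigl(e(x,y)\liff e(x,t_i(x))\bigr)\Bigr).\]
\end{definition}

\begin{theorem}[Canonical solution]\label{thm.canonical}
An SEHS is solvable if and only if it has an admissible selector. If $B$ is admissible, then $A_B$ is a solution.
\end{theorem}
\begin{proof}
Let $A$ be a solution. Define a selector $B$ by letting $B^v(u)$ be the least $i<p$ with $v\models A(u,t_i(u))$, and $p$ if there is none. Fix $\iota$ and $j$. Each atom in \eqref{eq.alpha} and \eqref{eq.beta} has its variables in $\{\alpha\}$ or in $\{\beta_1,\ldots,\beta_m\}$. Replace each atom $e(\alpha)$ of the first kind by $e(r_j^\iota)$, and each atom $e$ of the second kind by $e^\iota$. The two rules agree on ground atoms. By Lemma~\ref{lem.nf}(b) we obtain the tautologies
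\begin{gather*}
\FF(r_j^\iota)\seq A(r_j^\iota,t_1(r_j^\iota)),\ldots,A(r_j^\iota,t_p(r_j^\iota)),\GG^\iota,\\
\FF(r_j^\iota),A(r_1^\iota,t_{i_1}(r_1^\iota)),\ldots,A(r_m^\iota,t_{i_m}(r_m^\iota))\seq\GG^\iota.
\end{gather*}
Suppose that $v$ falsifies \eqref{eq.adm}. Then $v\models A(r_j^\iota,t_{i_j}(r_j^\iota))$ for every $j$. For $i_j<p$ this is the definition of $B$, and for $i_j=p$ it follows from that definition and the first tautology. This contradicts the second tautology, so $B$ is admissible.

Conversely, let $B$ be admissible. If $v\models\FF(\alpha)$ and $i=B^v(\alpha)$, then $v\models A_B(\alpha,t_i(\alpha))$, because the equivalences in the $i$-th disjunct become trivial. This proves \eqref{eq.alpha}.

For \eqref{eq.beta}, let $v\models A_B(r_j,\beta_j)$ for all $j$, and put $i_j:=B^v(r_j)$. Then $v$ satisfies $\FF(r_j)$ and $B_{i_j}(r_j)$, and
\[v\bigl(e(r_j,\beta_j)\bigr)=v\bigl(e(r_j,t_{i_j}(r_j))\bigr)\qquad(e\in\Lambda_B,\ j\in\N_m).\]
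So $v$ is constant along the $\iota$-reduction sequence of every atom of $\GG$, $\FF(r_j)$ and $B_{i_j}(r_j)$. By Lemma~\ref{lem.nf}(a), $v$ satisfies the antecedent of \eqref{eq.adm}. Hence $v\models\GG^\iota$, and therefore $v\models\GG$.
\end{proof}

\begin{example}
In Section~\ref{sec.example} we have $p=1$. The selector $(\top)$ is admissible, since \eqref{eq.adm} amounts to $P(ffc),P(fffc)\seq P(ffc)$. Its canonical formula is $P(ffx)\land\bigwedge_{k=0}^2\bigl(P(f^ky)\liff P(f^{k+1}x)\bigr)$.
\end{example}

\section{Complete Starting Sets}\label{sec.complete}

By Theorem~\ref{thm.canonical} it remains to search for a selector. We can bound this search if the non-ground terms to which \eqref{eq.adm} applies the selector are not built from one another.

\begin{definition}[Flat grammar]
Let $W_\iota$ be the set of non-ground terms among $r_1^\iota,\ldots,r_m^\iota$. The grammar is \emph{flat} if there are no $\iota$ and distinct $w,w'\in W_\iota$ such that $w'=d(w)$ for a term $d$ with $V(d)=\{x\}$.
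\end{definition}

Flatness is decidable and does not depend on $F$ or $G$.

\begin{proposition}\label{prop.flat}
A grammar is flat if $m\le3$, or if every $r_j$ contains at most one variable. The latter holds if the function symbols in $r_1,\ldots,r_m$ are at most unary.
\end{proposition}
\begin{proof}
A term whose only variable is $\beta_k$ is reducible, and its reduct contains only variables of $r_k$. So if every $r_j$ contains at most one variable, all $W_\iota$ are empty. The same argument shows that $r_1^\iota$ and $r_2^\iota$ are ground in every grammar. Hence $|W_\iota|\le1$ if $m\le3$.
\end{proof}

In particular, the grammars that give exponential compression in~\cite{LL} are flat.

\begin{theorem}[Completeness]\label{thm.complete}
Given an SEHS whose grammar is flat or has $p=1$, one can compute a complete starting set. Thus solvability is decidable for these SEHS, and a proof with a $\Pi_2$-cut can be computed for every solvable one.
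\end{theorem}

The proof rests on a bound for the atoms that a selector has to inspect.

\begin{lemma}\label{lem.bound}
Given an SEHS with a flat grammar, one can compute a finite set $\Theta$ of atoms with variables in $\{x\}$ such that, if there is an admissible selector, then there is one whose atoms belong to $\Theta$.
\end{lemma}
\begin{proof}
Put $H_\iota:=\bigl(\bigwedge_j\FF(r_j^\iota)\bigr)\to\GG^\iota$. A selector $B$ is admissible if and only if, for all $\iota$ and $v$,
\[B^v(r_j^\iota)=i_j\text{ for all }j\quad\text{implies}\quad v\models H_\iota.\]

\emph{The set $\Theta$.} Let $W_0$ be the set of all ground terms of the form $r_j^\iota$. It contains $r_1$. Let $\Delta_0$ consist of the ground atoms of all $H_\iota$, together with all atoms $e$ with $V(e)=\{x\}$ such that $e(w)$ occurs in $H_\iota$ for some $\iota$ and some $w\in W_\iota$. Put $K:=\{e(u)\mid e\in\Delta_0,\ u\in W_0\}$. These sets are finite and computable.

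For an equivalence relation $E$ on $W_0$, let $\equiv_E$ be the congruence on ground terms generated by $E$, extended argumentwise to ground atoms. It is decidable by congruence closure~\cite{NO}. If $a\equiv_Ea'$, then $a$ and $a'$ are joined by a finite chain of steps from $e(u)$ to $e(u')$, where $(u,u')\in E$ and $e$ is an atom with $V(e)=\{x\}$. For every $E$ and all $a,a'\in K$ with $a\equiv_Ea'$, find one such chain by enumeration. Let $\Delta$ consist of $\Delta_0$ and all atoms $e$ used in these chains. Put
\[\Theta:=\Delta\cup\{e(u)\mid e\in\Delta,\ u\in W_0\}.\]

\emph{The new selector.} Let $B$ be admissible and let $v$ be a valuation. For arbitrary terms $w,w'$, write $w\sim w'$ if $v(e(w))=v(e(w'))$ for all $e\in\Delta$. Let $E$ be the restriction of $\sim$ to $W_0$. The chosen chains show that $\equiv_E$-equivalent atoms of $K$ have the same value under $v$. For a ground atom $a$, put $v^\circ(a):=1$ if $a\equiv_Ea'$ for some $a'\in K$ with $v(a')=1$, and $v^\circ(a):=0$ otherwise. Then $v^\circ$ agrees with $v$ on $K$ and is constant on the classes of $\equiv_E$. It is determined by the values of $v$ on the ground atoms of $\Theta$.

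For each term $w$ we define a valuation $v_w$ of the atoms with variables in $\{x\}$. On ground atoms it is $v^\circ$. For $V(e)=\{x\}$ put
\[v_w(e):=\begin{cases}
v^\circ(e(u))&\text{if }w\sim u\text{ for some }u\in W_0,\\
v(e(w))&\text{if there is no such }u\text{ and }e\in\Delta_0,\\
0&\text{otherwise.}
\end{cases}\]
The first case does not depend on the choice of $u$, because any two choices are $E$-equivalent. If $e\in\Delta_0$, it gives $v^\circ(e(u))=v(e(u))=v(e(w))$. Thus in all cases
\begin{equation}\label{eq.agree}
v_w(e)=v(e(w))\qquad(e\in\Delta_0).
\end{equation}
Moreover $v_w$ is determined by the finitely many values $v(e(w))$ with $e\in\Theta$. So there is a selector $C$ with atoms in $\Theta$ such that $C^v(w)=B^{v_w}(x)$ for all $v$ and $w$.

\emph{Admissibility of $C$.} Fix $\iota$ and $v$ with $C^v(r_j^\iota)=i_j$ for all $j$. By flatness and Lemma~\ref{lem.terms}, an atom $e(w)$ with $V(e)=\{x\}$ and $w\in W_\iota$ determines both $w$ and $e$. We can therefore define a valuation $v'$ which gives each such atom the value $v_w(e)$, agrees with $v^\circ$ on ground atoms, and agrees with $v$ on all other atoms.

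Let $w=r_j^\iota$. Then $v'(e(w))=v_w(e)$ for every atom $e$ with variables in $\{x\}$. For $w\in W_\iota$ this is the definition of $v'$, and for $w\in W_0$ it follows from $w\sim w$. Hence $B^{v'}(w)=B^{v_w}(x)=C^v(w)=i_j$. Since $B$ is admissible, $v'\models H_\iota$. The ground atoms of $H_\iota$ lie in $K$, so by \eqref{eq.agree} the valuations $v$ and $v'$ agree on all atoms of $H_\iota$. Thus $v\models H_\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.complete}]
Admissibility is invariant under propositional equivalence of the $B_i$. Up to this equivalence, $(\top)$ is the only selector if $p=1$. For a flat grammar we can list the finitely many selectors with atoms in $\Theta$, again up to equivalence. In either case let $\Acal$ consist of the disjuncts of disjunctive normal forms of $A_B$, for all listed $B$, each disjunct read as a set of literals. If the SEHS is solvable, then some listed $B$ is admissible, by Theorem~\ref{thm.canonical} and Lemma~\ref{lem.bound}. So $A_B$ is a solution and $\Sol(\Acal)\neq\emptyset$. Theorem~\ref{thm.LL} supplies the proof with cut.
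\end{proof}

\section{Undecidability}\label{sec.undec}

We now show that Theorem~\ref{thm.complete} cannot be extended to all grammars with $p\le2$, to all grammars with $m\le4$, or to all grammars over function symbols of arity at most two.

\begin{theorem}[Undecidability]\label{thm.undec}
There are schematic $\Pi_2$-grammars $\Gcal_1$, with $m=13$ and $p=2$, and $\Gcal_2$, with $m=4$ and $p=11$, such that for each of them the set of solvable SEHS with this grammar is $\Sigma^0_1$-complete. Their terms $r_j$ and $t_i$ use one binary function symbol, and otherwise only unary function symbols and constants.
\end{theorem}

We first encode tilings by a constraint on an unknown formula in one variable. Then we impose this constraint on a selector.

\subsection{Encoding Tilings}\label{sec.tilings}

A \emph{tile system} $\Tcal=(T,T_1,T_2)$ consists of a finite set $T$ and relations $T_1,T_2\subseteq T\times T$. A \emph{tiling} of a subset of $\Z^2$ is a map $\gamma$ from this subset to $T$ such that $(\gamma(z),\gamma(z+(1,0)))\in T_1$ and $(\gamma(z),\gamma(z+(0,1)))\in T_2$ whenever both values are defined. By Berger's theorem~\cite{Berger}, the tile systems without a tiling of $\Z^2$ form a $\Sigma^0_1$-complete set under many-one reductions. By compactness, each such system fails to tile some square $\{0,\ldots,n\}^2$.

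We use unary function symbols $f_1,f_2,f_3,h$ and unary predicate symbols $Q$, $M_1,\ldots,M_5$ and $P_\theta$ for $\theta\in T$. Define the words
\[\wa:=f_1h^5,\qquad\wb:=f_2h^5,\qquad\wc:=f_3h^5,\qquad\rho_1:=\wc\wb\wa,\qquad\rho_2:=\wa\wb\wc.\]
The words $\wa,\wb,\wc$ stand for the steps $(1,0)$, $(0,1)$ and $(-1,-1)$. Note that
\begin{equation}\label{eq.words}
\wa\wb\rho_1=\rho_2\wb\wa.
\end{equation}
So $\wa$ and $\wb$ commute if $\rho_1$ and $\rho_2$ act trivially. Put
\begin{align*}
\Tile_\theta(x)&:=P_\theta(h^5x)\land\bigwedge_{\theta'\ne\theta}\neg P_{\theta'}(h^5x),\\
\Ok(x)&:=\bigvee_{(\theta,\theta')\in T_1,\ (\theta,\theta'')\in T_2}\bigl(\Tile_\theta(x)\land\Tile_{\theta'}(\wa x)\land\Tile_{\theta''}(\wb x)\bigr).
\end{align*}
Let $Y$ be a unary predicate variable, and abbreviate $Y(h^ku)$ by $Y_k(u)$. Let
\[\Eq:=\bigwedge_{k=1,2}\bigl(Y_k(x)\liff Y_k(\rho_1x)\bigr)\land\bigwedge_{k=3,4}\bigl(Y_k(x)\liff Y_k(\rho_2x)\bigr),\]
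and let $\Phi_0$ be the conjunction of
\begin{align}
\neg\Ok(x)&\to\bigl(Y_5(x)\liff Q(h^5x)\bigr),\label{eq.stop}\\
\Ok(x)\land\Eq&\to\bigl(Y_5(x)\liff Y_5(\wa x)\bigr)\lor\bigl(Y_5(x)\liff Y_5(\wb x)\bigr).\label{eq.step}
\end{align}
Informally, $Y_5$ has to report the value of $Q$ at a tiling error further on. It is excused if $Y_1,\ldots,Y_4$ show on the way that the terms do not form a grid.

In $\Phi_0$ the variable $Y$ is applied to eleven distinct terms:
\[hx,\ldots,h^5x,\quad h\rho_1x,\ h^2\rho_1x,\quad h^3\rho_2x,\ h^4\rho_2x,\quad h^5\wa x,\ h^5\wb x.\]
Call them $s_1,\ldots,s_{11}$, and let $k_l\in\N_5$ be the number of leading symbols $h$ in $s_l$. Define
\[\Gamma:=\bigwedge_{l=1}^{11}\Bigl(M_{k_l}(s_l)\land\bigwedge_{k\ne k_l}\neg M_k(s_l)\Bigr),\qquad\Phi:=\Gamma\to\Phi_0.\]
We write $\Phi[D_1,\ldots,D_{11}]$ for the result of replacing each $Y(s_l)$ by the formula $D_l$. A formula $D$ with $V(D)\subseteq\{x\}$ \emph{solves} $\Phi$ if $\Phi[D(s_1),\ldots,D(s_{11})]$ is a tautology. Distinguishing the two values of $Q(h^5x)$ shows that
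\begin{equation}\label{eq.sat}
\Phi[\top,\ldots,\top]\lor\Phi[\bot,\ldots,\bot]\quad\text{is a tautology.}
\end{equation}

\begin{lemma}\label{lem.tiling}
If $\Tcal$ tiles $\Z^2$, then no formula solves $\Phi$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a tiling, and suppose that $D$ solves $\Phi$. Define a structure on $\Z^2\times\{0,\ldots,5\}$ by
\begin{align*}
h(z,k)&=(z,(k+1)\bmod6),&f_1(z,k)&=(z+(1,0),0),\\
f_2(z,k)&=(z+(0,1),0),&f_3(z,k)&=(z-(1,1),0).
\end{align*}
At $(z,k)$, let $M_{k'}$ hold iff $k'=k$, let $P_\theta$ hold iff $\gamma(z)=\theta$, and let $Q$ be false. Interpret any further symbols of $D$ arbitrarily. The \emph{level} of $((z_1,z_2),k)$ is $z_1+z_2$.

Let $\varepsilon$ be the truth value of $D(h^5x)$ at $o:=((0,0),0)$. Choose $N>0$ larger than the levels of the values at $o$ of all terms in $D(h^5x)$. Now change the structure. On levels $\ge N$ give $Q$ the value $1-\varepsilon$, and on levels $>N$ make all $P_\theta$ false. The formula $D(h^5x)$ still has the value $\varepsilon$ at $o$.

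Read $Y$ as $D$ in the new structure. At every point $(z,0)$ the formula $\Gamma$ holds, and so does $\Eq$, because $\rho_1$ and $\rho_2$ fix this point. The formula $\Ok$ holds there exactly if the level is less than $N$. Starting from $o$ and applying \eqref{eq.step} $N$ times, we find a point $(z,0)$ of level $N$ at which $D(h^5x)$ has the value $\varepsilon$. By \eqref{eq.stop} this value is $1-\varepsilon$, a contradiction.
\end{proof}

For the converse we consider functions $\kappa$ that assign to each valuation $v$ and term $u$ an element $\kappa(u)$ of a fixed finite set; we omit $v$ from the notation. Call $\kappa$ \emph{local} if for each value $i$ there is a formula $D$ with variables in $\{x\}$ such that, for all $v$ and $u$, we have $\kappa(u)=i$ iff $v\models D(h^5u)$. A function of finitely many local functions is local. If $\kappa$ is local and $w$ is a product of $\wa,\wb,\wc$, then $u\mapsto\kappa(wu)$ is local, since $w$ is empty or ends in $h^5$.

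The next lemma is the colour reduction of~\cite{CV,NS}. It allows two bits to witness a difference between $u$ and $\rho u$, however large the formula that first detects it.

\begin{lemma}\label{lem.colour}
Let $\kappa$ be local and let $\rho$ be a product of $\wa,\wb,\wc$. There is a local function $\kappa'$ with at most four values such that $\kappa(u)\ne\kappa(\rho u)$ always implies $\kappa'(u)\ne\kappa'(\rho u)$.
\end{lemma}
\begin{proof}
Suppose that $\kappa$ takes values in $\N_n$ with $n\ge5$. As $\binom{n-1}{2}\ge n$, there are distinct two-element subsets $Z_1,\ldots,Z_n$ of $\N_{n-1}$. Put
\[\kappa'(u):=\begin{cases}\min(Z_{\kappa(u)}\setminus Z_{\kappa(\rho u)})&\text{if }\kappa(u)\ne\kappa(\rho u),\\ \min Z_{\kappa(u)}&\text{otherwise.}\end{cases}\]
This is a local function with values in $\N_{n-1}$. If $\kappa(u)\ne\kappa(\rho u)$, then $Z_{\kappa(\rho u)}$ contains $\kappa'(\rho u)$ but not $\kappa'(u)$. Repeat the construction until at most four values remain.
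\end{proof}

\begin{lemma}\label{lem.notiling}
If $\Tcal$ does not tile $\Z^2$, then some formula solves $\Phi$.
\end{lemma}
\begin{proof}
Choose $n\ge1$ such that $\{0,\ldots,n\}^2$ has no tiling. In this proof $w,w'$ are products of $\wa$ and $\wb$, and $|w|$ is the number of factors. Let $\kappa(u)$ be the list of the truth values of $P_\theta(h^5wu)$ for $\theta\in T$ and $|w|\le2n$. Call $u$ \emph{good} if $\Ok(u)$ is true and $\kappa(u)=\kappa(\rho_1u)=\kappa(\rho_2u)$. Both $\kappa$ and goodness are local.

We claim that for every valuation $v$ and term $u$ there is a $w$ with $|w|\le2n$ such that $wu$ is not good. Suppose not. Then each such $w$ has a unique tile $\theta(w)$ with $v\models\Tile_{\theta(w)}(wu)$. Let $|w\wa\wb w'|\le2n$ and $u':=w'u$. Using first that $u'$ is good, then \eqref{eq.words}, and then that $\wb\wa u'$ is good, we get for every $\theta$
\begin{align*}
v(P_\theta(h^5w\wa\wb u'))&=v(P_\theta(h^5w\wa\wb\rho_1u'))\\
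&=v(P_\theta(h^5w\rho_2\wb\wa u'))=v(P_\theta(h^5w\wb\wa u')).
\end{align*}
So $\theta(w)$ depends only on the numbers of factors $\wa$ and $\wb$ in $w$. Since $\Ok(wu)$ is true for $|w|\le2n$, the map $(i,j)\mapsto\theta(\wa^i\wb^j)$ tiles the square. This contradiction proves the claim.

Let $\delta(u)$ be the least $|w|$ such that $wu$ is not good. By the claim $\delta(u)\le2n$, so $\delta$ is local. If $\delta(u)>0$, then $\delta(\wa u)$ or $\delta(\wb u)$ equals $\delta(u)-1$. Define by recursion on $\delta(u)$
\[\eta_5(u):=\begin{cases}
v(Q(h^5u))&\text{if }\delta(u)=0,\\
\eta_5(\wa u)&\text{if }\delta(\wa u)=\delta(u)-1,\\
\eta_5(\wb u)&\text{otherwise.}
\end{cases}\]
This function is local, because it is determined by $\delta(wu)$ and $v(Q(h^5wu))$ for $|w|\le2n$. Apply Lemma~\ref{lem.colour} to $\kappa$ with $\rho_1$ and with $\rho_2$. Write the two resulting functions as pairs of bits $(\eta_1,\eta_2)$ and $(\eta_3,\eta_4)$.

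If each $Y_k(u)$ in $\Phi_0$ is given the value $\eta_k(u)$, then $\Phi_0$ is true. Indeed, if $\Ok(x)$ is false, then $\delta(x)=0$, which gives \eqref{eq.stop}. If $\Ok(x)$ and $\Eq$ are true, then $x$ is good by Lemma~\ref{lem.colour}. So $\delta(x)>0$, which gives \eqref{eq.step}.

Finally, choose formulas $D_k$ such that $\eta_k(u)$ is always the value of $D_k(h^5u)$, and put
\[D:=\bigvee_{k=1}^5\bigl(M_k(x)\land D_k(h^{5-k}x)\bigr).\]
If $v\models\Gamma$ and $s_l=h^{k_l}u$, then $D(s_l)$ has the value $\eta_{k_l}(u)$. Hence $D$ solves $\Phi$.
\end{proof}

\subsection{Two Fixed Grammars}\label{sec.grammars}

Let $c_1,c_2$ be constants, $g$ a binary function symbol, and $\omega:=g(\beta_1,\beta_2)$. Both grammars have $\tau\to h_F(\alpha)\mid h_G(\beta_1,\ldots,\beta_m)$, $r_1=c_1$ and $r_2=c_2$. Their remaining terms are
\begin{align*}
\Gcal_1\colon\quad&t_1=f_1x,\quad t_2=f_2x,\quad r_{l+2}=s_l(\omega)\ \ (l\in\N_{11}),\\
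\Gcal_2\colon\quad&t_i=s_i\ \ (i\in\N_{11}),\quad r_3=\omega,\quad r_4=\beta_3.
\end{align*}
By Example~\ref{ex.nf} the term $\omega$ is irreducible. It will play the part of the free variable of $\Phi$. Write $\iota=(i_1,i_2,\lambda)$ with $\lambda=(i_3,\ldots,i_m)$. By Lemma~\ref{lem.nf}(a), for $j\ge3$ we have $r_j^\iota=w_j^\lambda(\omega)$, where
\[w_j^\lambda=s_{j-2}\ \text{ for }\Gcal_1,\qquad w_3^\lambda=x\ \text{ and }\ w_4^\lambda=s_{i_3}\ \text{ for }\Gcal_2.\]

\begin{lemma}\label{lem.realize}
Let $\Gcal$ be $\Gcal_1$ or $\Gcal_2$. Let $\Psi_\lambda$, for $\lambda\in\N_p^{m-2}$, be formulas with variables in $\{x\}$ whose disjunction is a tautology. One can compute an SEHS with grammar $\Gcal$ that is solvable if and only if there is a selector $B$ such that
\begin{equation}\label{eq.real}
B_{i_3}(w_3^\lambda),\ldots,B_{i_m}(w_m^\lambda)\seq\Psi_\lambda
\end{equation}
is a tautology for every $\lambda=(i_3,\ldots,i_m)$.
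\end{lemma}
\begin{proof}
Take new binary predicate symbols $I_1,\ldots,I_p$ and put
\[F:=\bigwedge_{i=1}^pI_i(x,t_i),\qquad\GG:=\bigvee_{\mu=(n_3,\ldots,n_m)}\Bigl(\Psi_\mu(\omega)\land\bigwedge_{j=3}^mI_{n_j}(r_j,\beta_j)\Bigr),\]
where $\mu$ ranges over $\N_p^{m-2}$. Let $G$ be $\GG$ with each $\beta_j$ renamed to $y_j$, and let $S$ be $\forall x.F\seq\exists y_1\ldots y_m.G$. Then $\FF=F$.

We first check that $\Gcal$ covers $S$. For each $\iota$ define a ground substitution $\sigma_\iota$ recursively by $\beta_j\sigma_\iota:=t_{i_j}(r_j\sigma_\iota)$. The language $L(\Gcal)$ provides the instances $F(r_j\sigma_\iota)$ and $\GG\sigma_\iota$. For all $\iota=(1,1,\lambda)$, the term $\omega\sigma_\iota$ is the same ground term $\omega_0$. Let $v$ satisfy all these instances of $F$. Choose $\lambda$ with $v\models\Psi_\lambda(\omega_0)$. Then $v$ satisfies the disjunct $\mu=\lambda$ of $\GG\sigma_{(1,1,\lambda)}$. So $S$ and $\Gcal$ define an SEHS.

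By Theorem~\ref{thm.canonical} it suffices to compare \eqref{eq.real} with admissibility. Lemma~\ref{lem.nf} gives
\[\GG^\iota=\bigvee_{\mu=(n_3,\ldots,n_m)}\Bigl(\Psi_\mu(\omega)\land\bigwedge_{j=3}^mI_{n_j}\bigl(r_j^\iota,t_{i_j}(r_j^\iota)\bigr)\Bigr).\]
If $B$ satisfies \eqref{eq.real}, then the antecedent of \eqref{eq.adm} implies the disjunct $\mu=\lambda$. So $B$ is admissible.

Conversely, let $B$ be admissible. For a formula $D$, obtain $D^*$ by replacing each atom $I_i(u,u')$ by $\top$ if $u'$ is the term $t_i(u)$, and by $\bot$ otherwise. Then $B^*=(B_1^*,\ldots,B_p^*)$ is a selector. By Lemma~\ref{lem.terms}(a), $B_i(w)^*=B_i^*(w)$ for every non-ground term $w$. Every $F(u)^*$ is a tautology. The $t_i$ are distinct and $r_j^\iota$ is non-ground for $j\ge3$, so the same lemma shows that $(\GG^\iota)^*$ is equivalent to $\Psi_\lambda(\omega)$. Thus \eqref{eq.adm} yields the tautology
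\[B_{i_1}(c_1)^*,\ B_{i_2}(c_2)^*,\ B^*_{i_3}(w_3^\lambda(\omega)),\ldots,B^*_{i_m}(w_m^\lambda(\omega))\seq\Psi_\lambda(\omega).\]
Every valuation satisfies the first two formulas for some $i_1,i_2$, and the rest of the sequent does not depend on $i_1,i_2$. So these two formulas can be dropped. Each remaining atom is $e(\omega)$ for a unique $e$ with variables in $\{x\}$, again by Lemma~\ref{lem.terms}(a). Replacing $e(\omega)$ by $e$ gives \eqref{eq.real} for $B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.undec}]
Solvability is in $\Sigma^0_1$, since we can enumerate formulas and test each of them. For hardness, construct $\Phi$ from a given tile system $\Tcal$. By Lemmas~\ref{lem.tiling} and~\ref{lem.notiling}, some formula solves $\Phi$ if and only if $\Tcal$ does not tile $\Z^2$. By Lemma~\ref{lem.realize} it remains to compute formulas $\Psi_\lambda$, with a tautological disjunction, such that some selector satisfies \eqref{eq.real} exactly if some formula solves $\Phi$. Let $\langle i\rangle$ be $\top$ for $i=1$ and $\bot$ otherwise.

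\smallskip

\emph{The grammar $\Gcal_1$.} Put $\Psi_\lambda:=\Phi[\langle i_3\rangle,\ldots,\langle i_{13}\rangle]$. The disjunction of these formulas is a tautology by \eqref{eq.sat}. Up to equivalence, the selectors are the pairs $(D,\neg D)$. The sequents \eqref{eq.real} run through all truth values of $D(s_1),\ldots,D(s_{11})$, so they are all tautologies exactly if $D$ solves $\Phi$.

\smallskip

\emph{The grammar $\Gcal_2$.} Now \eqref{eq.real} reads $B_i(x),B_k(s_i)\seq\Psi_{(i,k)}$. Take new unary predicate symbols $R,E_1,\ldots,E_{11}$ and put
\[\Psi_{(i,k)}:=\Bigl(R(x)\land\neg R(s_i)\land\bigl(E_i(x)\liff\langle k\rangle\bigr)\Bigr)\to\Phi[E_1(x),\ldots,E_{11}(x)].\]
The atoms $E_l(x)$ propose values for the $Y(s_l)$. If the proposal violates $\Phi$, the selector has to name a wrong entry. The formula $\Psi_{(1,1)}\lor\Psi_{(1,2)}$ is a tautology, because the two premises contradict each other.

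Let $D$ solve $\Phi$. Define a selector $B$ as follows.
\begin{itemize}
\item If $R(u)$ is true, $B^v(u)$ is the least $i$ such that $E_i(u)$ and $D(s_i(u))$ have different values, and $1$ if there is no such $i$.
\item If $R(u)$ is false, $B^v(u)$ is $1$ if $D(u)$ is true, and $2$ otherwise.
\end{itemize}
Suppose that $v$ satisfies $B_i(x)$, $B_k(s_i)$ and the premise of $\Psi_{(i,k)}$. Then $D(s_i)$, $\langle k\rangle$ and $E_i(x)$ have the same value. By the choice of $i=B^v(x)$, the formulas $E_l(x)$ and $D(s_l)$ must then agree for every $l$. Since $D$ solves $\Phi$, the conclusion of $\Psi_{(i,k)}$ is true. So $B$ satisfies \eqref{eq.real}.

Conversely, let $B$ satisfy \eqref{eq.real}. Call an atom \emph{auxiliary} if its predicate symbol is one of $R,E_1,\ldots,E_{11}$. Let $D$ be $B_1$ with all auxiliary atoms replaced by $\bot$. Given a valuation $v$, define $v'$ by changing only auxiliary atoms: put $v'(R(x)):=1$ and $v'(E_l(x)):=v(D(s_l))$ for all $l$, and make all other auxiliary atoms false. Every atom of $B_1(s_l)$ is ground or contains the term $s_l\ne x$. Hence all auxiliary atoms of $B_1(s_l)$ are false under $v'$, and
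\[v'(B_1(s_l))=v(D(s_l))=v'(E_l(x))\qquad(l\in\N_{11}).\]
For $i:=B^{v'}(x)$ and $k:=B^{v'}(s_i)$, the valuation $v'$ therefore satisfies the premise of $\Psi_{(i,k)}$. By \eqref{eq.real} it satisfies $\Phi[E_1(x),\ldots,E_{11}(x)]$. This means that $v\models\Phi[D(s_1),\ldots,D(s_{11})]$. As $v$ was arbitrary, $D$ solves $\Phi$.
\end{proof}

\begin{corollary}
Let $\Gcal$ be $\Gcal_1$ or $\Gcal_2$. No algorithm computes a complete starting set for every SEHS with grammar $\Gcal$. No computable function of the size of a solvable SEHS with grammar $\Gcal$ bounds the size of its smallest solution.
\end{corollary}
\begin{proof}
The set $\Sol(\Acal)$ is computable from $\Acal$ and the SEHS. Up to renaming of symbols foreign to the SEHS, there are only finitely many formulas in $x,y$ of a given size. So either an algorithm or a bound would decide solvability.
\end{proof}

\section{Conclusion}

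We have reduced $\Pi_2$-cut-introduction for a given grammar to the choice of a selector, from which the cut formula is obtained explicitly. For flat grammars and for $\exists$-multiplicity one, only finitely many selectors have to be tried. This removes the hypothesis of balance from the completeness theorem of Leitsch and Lettmann for these grammars. In general the problem is undecidable. The smallest cut formula can be non-computably large even when the grammar, and with it every quantifier instance, is fixed.

\smallskip

Several questions remain. The thresholds $p=2$ and $m=4$ are each optimal, but we do not know the status of small combinations such as $p=2$ together with $m=4$. The algorithm of Section~\ref{sec.complete} is an exhaustive search, and we have not determined the complexity of the flat case. Lemma~\ref{lem.nf}(a) uses that $x$ is a single variable, so positive results for blocks of quantifiers need a further argument. Finally, our undecidability result concerns a prescribed grammar. It leaves open whether one can decide if a given cut-free proof has some solvable grammar of a given size.

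\end{document}
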